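\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nb}{\operatorname{nb}}
\newcommand{\exc}{\operatorname{ex}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title{Almost all blocking plane curves are trivially blocking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A plane curve over $\F_q$ is \emph{blocking} if its $\F_q$-points meet every $\F_q$-line. Asgarli, Ghioca, and Yip showed that blocking curves have proportion $o(1)$ among curves of degree $d\geq 2q-1$ as $q\to\infty$. We prove that the proportion is $q^{1-\min\{d,q\}}(1+O(1/q))$ for every $d\geq 3$, with an absolute implied constant, and that almost every blocking curve contains all the $\F_q$-points of a line. We also remove the degree restriction from the corresponding result for smooth curves, and show that smoothness and blocking become asymptotically independent exactly at degree $q+1$. Finally, for $d\geq 2q-1$, we determine the logarithmic asymptotics of the proportion of nontrivially blocking curves.
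\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

Let $q$ be a power of a prime $p$. A subset of $\bP^2(\F_q)$ that has a point on every $\F_q$-line is called a \emph{blocking set}. Since any two lines meet, every set containing the $q+1$ points of a line is a blocking set. Such blocking sets are \emph{trivial}, and all others are \emph{nontrivial}. A plane curve $C$ over $\F_q$ is called \emph{blocking}, \emph{trivially blocking}, or \emph{nontrivially blocking} when $C(\F_q)$ is a blocking set of the corresponding kind.

Write $S_d$ for the vector space of forms of degree $d$ in $\F_q[x,y,z]$, and $C_F$ for the zero scheme of $F\in S_d$. This paper concerns the proportion
$$
\beta(q,d)=\frac{\#\{F\in S_d : C_F \text{ is blocking}\}}{\# S_d}.
$$
The main theorem of Asgarli, Ghioca, and Yip \cite[Theorem 1.1]{AGY} states that $\beta(q,d)\to 0$ as $q\to\infty$, provided that $d\geq 2q-1$. In that range the points of the plane lie on a random curve independently of one another, and their explicit estimates \cite[Theorem 1.4]{AGY} give
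$$
(1-e^{-1}+o(1))\,q^{1-q}\leq \beta(q,d)\leq (1-e^{-1}+o(1))^q.
$$
We obtain an asymptotic formula that is uniform in the degree. All implied constants in this paper are absolute.

\begin{thm}\label{thm:main}
For every prime power $q$ and every $d\geq 3$,
$$
\beta(q,d)=q^{1-\min\{d,q\}}\bigg(1+O\bigg(\frac1q\bigg)\bigg).
$$
\end{thm}

The two remaining degrees are elementary: $\beta(q,1)=1$, and $\beta(q,2)=\frac{1}{2q}+O(q^{-2})$ because the blocking conics are the pairs of $\F_q$-lines. The main term in Theorem~\ref{thm:main} counts trivially blocking curves, and the work lies in showing that the other blocking curves are negligible. Let $\beta^{\mathrm{nt}}(q,d)$ be the proportion of $F\in S_d$ for which $C_F$ is nontrivially blocking.

\begin{thm}\label{thm:trivial}
Let $d\geq 3$ and $m=\min\{d,q\}$. Then
$$
\frac{\beta^{\mathrm{nt}}(q,d)}{\beta(q,d)}=O\big(q^{-\sqrt{m}/2}\big).
$$
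\end{thm}

Following \cite{AGY}, put $\nb(q)=1-\lim_{d\to\infty}\beta(q,d)$. Question 4.4 of that paper asks whether $\nb(q)$ increases with $q$. The answer is yes for large fields.

\begin{cor}\label{cor:nb}
We have $1-\nb(q)=(q^2+q+1)\,q^{-q-1}\big(1+O(q^{-\sqrt q/2})\big)$. In particular, there is $q_0$ such that $\nb(q)<\nb(q')$ for all prime powers $q'>q\geq q_0$.
\end{cor}

The value of $q_0$ given by the proof is enormous, and we do not settle the question for smaller $q$.

Next, let $\beta^{\mathrm{ns}}(q,d)$ be the proportion of blocking curves among the smooth curves of degree $d$. By \cite[Theorem 1.2]{AGY}, it tends to $0$ when $d,q\to\infty$ with $d\geq\min\{2q,3p\}$. Our result covers every $d\geq 2$.

\begin{thm}\label{thm:smooth}
For all sufficiently large $q$,
$$
\beta^{\mathrm{ns}}(q,d)=
\begin{cases}
O\big(q^{-d-\sqrt d/2}\big) & \text{if } 2\leq d\leq q,\\
q^{1-q}\big(1+O(1/q)\big) & \text{if } d\geq q+1.
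\end{cases}
$$
\end{thm}

Thus $\beta^{\mathrm{ns}}(q,d)/\beta(q,d)$ tends to $1$ for $d\geq q+1$ and to $0$ for $2\leq d\leq q$. The first conclusion, which says that smoothness and blocking are asymptotically independent, was obtained in \cite[Theorem 1.5 and Remark 6.2]{AGY} for $d>q^{3(q^2+q+1)+\epsilon}$.

In the range $d\geq 2q-1$ we can also find the size of the ratio in Theorem~\ref{thm:trivial}. For $q>2$, let $q+\kappa(q)$ be the least size of a nontrivial blocking set in $\bP^2(\F_q)$.

\begin{thm}\label{thm:nontrivial}
As $q\to\infty$ with $d\geq 2q-1$,
$$
\frac{\beta^{\mathrm{nt}}(q,d)}{\beta(q,d)}=\Big(q^{-\kappa(q)}+(1-e^{-1})^q\Big)^{1+o(1)}.
$$
In particular, the ratio is $q^{-(1+o(1))\sqrt q}$ if $q$ is a square, and $(1-e^{-1}+o(1))^q$ if $q$ is prime.
\end{thm}

The central step of the proofs is a structure theorem. Apart from a negligible family, every blocking set contains a \emph{core}: a set of about $q$ points, each on many tangents, that meets almost all lines. There are few cores, and a random curve through a core is unlikely to block the lines that the core misses. An interpolation bound for points on an irreducible curve makes this argument work well below degree $2q-1$. Still smaller degrees are handled by counting collinear triples.

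\subsection*{Related work}
Blocking curves were introduced in \cite{AGY23}, where irreducible curves of degree $2\leq d\leq q^{1/6}$ are shown not to be blocking. The closest analogue of our results is due to Lopez, Villarreal, Watson, and Whyte \cite{LVWW}. They proved that, as $d\to\infty$ and then $q\to\infty$, almost every curve with no transverse $\F_q$-line is singular at all the $\F_q$-points of a line. Their proof bounds the number of minimal blocking sets of size $q+k\leq 2q$ by roughly $q^{2k}$. This is enough when each point occurs with probability $q^{-3}$, but not with our probability $q^{-1}$. Lemma~\ref{lem:count} gives the bound $q^{o(k)}$ for $\sqrt q\leq k=o(q)$.

Describing a set by means of a random sample of its points, as we do in Section~\ref{sect:structure}, is in the spirit of the container method \cite{BMS,ST}. The use of the three-lines theorem to pass from a sample to the whole set is borrowed from the work of Polyanskiy, Suresh, and Wu \cite{PSW} on population recovery, which refines that of Moitra and Saks \cite{MS}.

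\subsection*{Outline of the paper}
Section~\ref{sect:prelim} collects tools from finite geometry and probability, and Section~\ref{sect:independence} contains the interpolation bounds. Cores are constructed and counted in Section~\ref{sect:structure}. We prove Theorems~\ref{thm:main} and~\ref{thm:trivial} in Section~\ref{sect:proportion}, Theorem~\ref{thm:smooth} in Section~\ref{sect:smooth}, and Theorem~\ref{thm:nontrivial} in Section~\ref{sect:nontrivial}.

\section{Preliminaries}\label{sect:prelim}

From now on \emph{$q$ is larger than a suitable absolute constant}. This loses nothing, since Theorems~\ref{thm:main} and~\ref{thm:trivial} are trivial for bounded $q$. We write $N=q^2+q+1$ and $m=\min\{d,q\}$. Unless stated otherwise, points and lines are defined over $\F_q$, a line is identified with its set of $\F_q$-points, and irreducible means irreducible over $\F_q$. The form $F$ is chosen uniformly from $S_d$, and $B_F=C_F(\F_q)$. Logarithms are natural, and $0^0=1$.

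\subsection{Known results on blocking sets and skew lines}

\begin{thm}\label{thm:known}
The following statements hold.
\begin{enumerate}[\rm (a)]
\item {\rm (Bruen \cite{Bruen})} $\kappa(q)\geq\sqrt q+1$, with equality if $q$ is a square.
\item {\rm (Blokhuis \cite{Blokhuis})} If $q$ is an odd prime, then $\kappa(q)=(q+3)/2$.
\item {\rm (Asgarli, Ghioca, and Yip \cite[Theorems 1.2 and 1.3]{AGY23})} An irreducible plane curve of degree $d$ with $2\leq d\leq q^{1/6}$ is not blocking.
\end{enumerate}
\end{thm}

A line is \emph{skew} to a set of points $H$ if it is disjoint from $H$. Let $\delta(H)$ be the number of such lines. For a point $P$, let $s_H(P)$ be the number of lines through $P$ that are skew to $H\setminus\{P\}$. Inequalities of the following type are due to Sz\H{o}nyi and Weiner \cite{SW12,SW14}, and for blocking sets to Blokhuis and Brouwer \cite{BB}. We include a proof of the version that we need.

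\begin{lem}\label{lem:SW}
For every set of points $H$ and every point $P$,
$$
\delta(H)\geq s_H(P)\big(2q-|H|-s_H(P)\big).
$$
\end{lem}

\begin{proof}
Put $s=s_H(P)$. If $P\in H$, then $\delta(H\setminus\{P\})=\delta(H)+s$, so the inequality for $H$ follows from that for $H\setminus\{P\}$. The cases $s=0$ and $H=\emptyset$ are clear. We may therefore assume that $s\geq1$, that $P=[1:0:0]\notin H$, and that the line $z=0$ meets $H$. Consider the R\'edei polynomial
$$
f(U,V)=\prod_{[x:y:z]\in H}(Ux+Vz-y).
$$
For $u,v\in\F_q$, the line $y=ux+vz$ is skew to $H$ exactly when $f(u,v)\neq 0$. Let $s_u$ be the number of $v$ with $f(u,v)\neq0$, so that $s_0=s$ and $\sum_u s_u\leq\delta(H)$.

Let $M(U)$ be the matrix with entries $\sum_{v\in\F_q}v^{i+j}f(U,v)$ for $0\leq i,j<s$. Since $\sum_v v^t=0$ for $0\leq t<q-1$, the $(i,j)$ entry has degree at most $|H|-q+1+i+j$. Hence $\deg\det M\leq s(|H|-q+s)$. On the other hand, $M(u)=\sum_v f(u,v)\,\mathbf{w}_v\mathbf{w}_v^{T}$ with $\mathbf{w}_v=(1,v,\dots,v^{s-1})^T$. Thus $M(0)$ is invertible by the Vandermonde formula, and $M(u)$ has rank at most $s_u$. It follows that $\det M$ is nonzero and vanishes to order at least $s-s_u$ at $u$. Therefore $sq-\delta(H)\leq s(|H|-q+s)$.
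\end{proof}

\subsection{Probabilistic inequalities}
By Hoeffding's inequality, an average of $n$ independent complex random variables of modulus at most $1$ differs from its mean by more than $t$ with probability at most $4e^{-nt^2/4}$. We also use the usual Chernoff bounds for binomial variables, and the Bonferroni polynomial
\begin{equation}\label{eq:phi}
\phi(n)=n-\binom n2+\binom n3,
\end{equation}
which satisfies $\phi(0)=0$ and $\phi(n)=1+\binom{n-1}{3}\geq 1$ for integers $n\geq1$. The next two results are needed only in Sections~\ref{sect:smooth} and~\ref{sect:nontrivial}, respectively.

\begin{lem}[Dvir, Kopparty, Saraf, and Sudan \cite{DKSS}]\label{lem:DKSS}
If $R\in\F_q[x_1,\dots,x_n]$ is nonzero, then the orders of vanishing of $R$ at the points of $\F_q^n$ have sum at most $q^{n-1}\deg R$.
\end{lem}

\begin{lem}[Finner \cite{Finner}]\label{lem:Finner}
Suppose that each of the events $E_1,\dots,E_n$ is determined by a subfamily of a finite family of independent random variables, and that each variable belongs to at most $\Delta$ of these subfamilies, where $\Delta\geq 1$. Then $\Pr(\bigcap_i E_i)\leq\prod_i\Pr(E_i)^{1/\Delta}$.
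\end{lem}

\section{Linear independence and trivially blocking curves}\label{sect:independence}

\subsection{Linear independence}
We begin with a classical fact; see \cite[Proposition 1]{EGH}.

\begin{lem}\label{lem:classical}
A set of at most $2d+1$ points, no $d+2$ of which are collinear, imposes independent conditions on $S_d$.
\end{lem}

\begin{proof}
Fix a point $P$ of the set. List the others as $Q_1,Q_2,\dots$ so that points on the same line through $P$ are consecutive. Each such line carries at most $d$ of them, so the line $Q_iQ_{i+d}$ avoids $P$ whenever $Q_{i+d}$ exists. Hence some product of $d$ linear forms vanishes at every $Q_i$ but not at $P$.
\end{proof}

Much larger sets impose nearly independent conditions if they lie on an irreducible curve of degree $d$. This follows from the strict decrease of the Castelnuovo function, a property that goes back to Dubreil (see \cite{Davis}) and that we reprove below.

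\begin{prop}\label{prop:rank}
Let $d\geq2$, and let $Z\subset\bP^2$ be a finite subscheme of degree $n$ defined over $\F_q$. If $Z$ lies on an irreducible curve of degree $d$, then $Z$ imposes at least $n-2n^2/d^2$ independent conditions on $S_d$, and exactly $n$ if $n\leq 2d$. Consequently, for every $Z$ of degree $n$,
\begin{equation}\label{eq:rank}
\Pr(F\text{ is irreducible and }Z\subset C_F)\leq q^{-n+2n^2/d^2},
\end{equation}
and this probability is at most $q^{-n}$ if $n\leq 2d$.
\end{prop}

\begin{proof}
Since $\binom{d+2}{2}-2\geq\max\{2d,d^2/2\}$, we may assume that $n\leq\binom{d+2}{2}-2$. Then the ideal $I$ of $Z$ contains an irreducible form of degree $d$ and a second form of degree $d$ that is not proportional to it. These two forms are coprime. Extend scalars to $K=\overline{\F}_q$, and choose coordinates in which they have no common zero on $z=0$. Let $J$ be the image of $I$ in $K[x,y,z]/(z)=K[x,y]$, and put $a_j=j+1-\dim J_j$. As $z$ is not a zero divisor modulo $I$, the number of conditions imposed by $Z$ in degree $t$ is $a_0+\dots+a_t$. In particular, $\sum_j a_j=n$.

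If $J_j\neq0$, then $xJ_j\neq yJ_j$, and so $a_{j+1}\leq a_j$. Writing $a=a_d\leq d$, we deduce that $a_j\geq\min\{j+1,a\}$ for $j\leq d$. Hence $n\geq a(2d+3-a)/2$. It follows that $a\leq 2n/d$, and that $a\leq1$ if $n\leq 2d$.

Now let $j\geq d$ and $w=\dim J_j$. The linear system $J_j$ on $\bP^1$ has no base point, so $J_j\otimes\cO\to\cO(j)$ is surjective. Its kernel has no nonzero global section, and therefore splits as $\bigoplus_{i=1}^{w-1}\cO(-b_i)$ with $b_i\geq1$ and $\sum b_i=j$. Twisting by $\cO(1)$ and taking global sections gives
$$
\dim(xJ_j+yJ_j)=2w-\#\{i:b_i=1\}.
$$
If $a_j>0$, then $w\leq j$, so some $b_i$ exceeds $1$. In that case $\dim J_{j+1}\geq w+2$, that is, $a_{j+1}\leq a_j-1$. We conclude that $\sum_{j>d}a_j\leq\binom a2$, which proves the proposition.
\end{proof}

\subsection{Trivially blocking and reducible curves}

\begin{lem}\label{lem:easy}
\begin{enumerate}[\rm (a)]
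\item A given line is contained in $B_F$ with probability $q^{-m-1}$, and two given distinct lines with probability at most $q^{-2m-1}$. Hence $C_F$ is trivially blocking with probability $Nq^{-m-1}(1+O(q^{2-m}))$.
\item The probability that $F$ is nonzero, reducible, and without a linear factor is $0$ for $d\leq3$ and $O(q^{4-2d})$ for $d\geq4$.
\end{enumerate}
\end{lem}

\begin{proof}
A line is contained in $B_F$ if and only if $F$ vanishes at $m+1$ chosen points of it. For two lines, include their common point in both choices. Part (a) then follows from Lemma~\ref{lem:classical} and inclusion--exclusion. The probability in (b) is at most
\[
\sum_{2\leq j\leq d/2}\frac{\#S_j\cdot\#S_{d-j}}{(q-1)\,\#S_d}=\frac{q}{q-1}\sum_{2\leq j\leq d/2}q^{-j(d-j)}. \qedhere
\]
\end{proof}

\section{Structure of typical blocking sets}\label{sect:structure}

This section is purely combinatorial. The \emph{weight} of a family $\cF$ of point sets is $\sum_{X\in\cF}q^{-|X|}$. We fix the parameters
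$$
\gamma=10^{-5},\qquad \eps=\gamma/30,\qquad c=\eps^2/4,\qquad \sigma=q^{1-c/2}.
$$
Note that $q^{O(\sigma)}=e^{o(q)}$.

Given a set $H$, call a point $P$ \emph{heavy} if $s_H(P)\geq q/2$, and \emph{light} otherwise. If $|H|\leq 1.1q$, then Lemma~\ref{lem:SW} gives
\begin{equation}\label{eq:gap}
s_H(P)\leq \frac{3\delta(H)}{q}\ \text{ if $P$ is light},\qquad
s_H(P)\geq 2q-|H|-\frac{2\delta(H)}{q}\ \text{ if $P$ is heavy}.
\end{equation}

\begin{defn}
A set $H$ is a \emph{core} if $|H|\leq(1+2\gamma)q$, $\delta(H)\leq q\sigma$, and every point of $H$ is heavy. It is a \emph{core of} a set $B$ if, in addition, $H\subseteq B$ and every point of $B\setminus H$ is light with respect to $H$.
\end{defn}

Our goal is to prove the following two propositions.

\begin{prop}\label{prop:structure}
There is a family $\cF$ of weight at most $q^{-(1+\gamma/2)q}$, whose members have at most $q\log q$ points each, such that every blocking set has a core or contains a member of $\cF$.
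\end{prop}

\begin{prop}\label{prop:cores}
\begin{enumerate}[\rm (a)]
\item For every real $t$, the cores of size at least $q+t$ have weight at most $q^{-q-3t/4+10\sigma}$. The family of all cores has weight at most $q^{-q+11\sigma}$.
\item The cores that are nontrivial blocking sets have weight at most $2q^{1-q-3\sqrt q/4}$. Their weight is also at most $q^{1-q}\big(q^{-(1-o(1))\kappa(q)}+e^{-q}\big)$.
\end{enumerate}
\end{prop}

\subsection{Existence of cores}
To find a core, it is enough to find a small subset with few skew lines.

\begin{lem}\label{lem:cleaning}
If $B$ contains a set $H_0$ with $|H_0|\leq(1+\gamma)q$ and $\delta(H_0)\leq q^{2-c}$, then $B$ has a core.
\end{lem}

\begin{proof}
Put $\Phi(H)=\delta(H)e^{3|H|/q}$ and $\Psi(H)=|H|+4\delta(H)/q$. Among the subsets $H\subseteq B$ with $\Phi(H)\leq q\sigma$, which include $H_0$, choose one that minimizes $\Psi$. Then $\delta(H)\leq q\sigma$ and $|H|\leq\Psi(H_0)\leq(1+2\gamma)q$.

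By \eqref{eq:gap}, deleting a light point from $H$ would multiply $\delta$ by at most $1+3/q$. This would not increase $\Phi$, and would decrease $\Psi$ by at least $1-12\sigma/q>0$. Adding a heavy point of $B\setminus H$ would decrease $\delta$ by at least $q/2$, and so multiply it by at most $1-1/(2\sigma)\leq e^{-3/q}$. This would not increase $\Phi$, and would decrease $\Psi$ by at least $1$. Both are impossible, so $H$ is a core of $B$.
\end{proof}

We will find $H_0$ by repeatedly removing those points of $B$ through which the lines have atypical intersection sizes with $B$. To measure this, for a set of lines $\cV$, a set of points $X$, and a point $P$, define
$$
u^{\cV}_X(z)=\frac1N\sum_{L\in\cV}z^{|X\cap L|},\qquad
u^{\cV}_{X,P}(z)=\frac1{q+1}\sum_{L\in\cV,\ L\ni P}z^{|(X\setminus\{P\})\cap L|}.
$$
On the closed unit disc, these polynomials are bounded by $1$ and their derivatives by $q+1$.

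\begin{lem}\label{lem:identities}
For complex $z$ with $|z|\leq1$, we have:
\begin{enumerate}[\rm (a)]
\item $(u^{\cV}_X)'(z)=\frac{q+1}{N}\sum_{P\in X}u^{\cV}_{X,P}(z)$;
\item $\big|u^{\cV}_X(z)-\frac1N\sum_{P\in\bP^2(\F_q)}u^{\cV}_{X,P}(z)\big|\leq 2|X|/N$;
\item $\sum_{P\notin X}\big|u^{\cV}_{X,P}(z)-u^{\cV}_X(z)\big|^2\leq q$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows by exchanging the order of summation. Put $w_L=z^{|X\cap L|}$ for $L\in\cV$, and $w_L=0$ for the other lines. The average of $w_L$ over all lines is $u^{\cV}_X(z)$, and its average over the lines through a point $P\notin X$ is $u^{\cV}_{X,P}(z)$. This gives (b). For (c), put $v_L=w_L-u^{\cV}_X(z)$, so that $\sum v_L=0$ and $\sum|v_L|^2\leq N$. Since two distinct lines share exactly one point,
\[
\sum_P\Big|\sum_{L\ni P}v_L\Big|^2=q\sum_L|v_L|^2+\Big|\sum_L v_L\Big|^2\leq qN\leq q(q+1)^2. \qedhere
\]
\end{proof}

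When few atypical points remain, part (a) becomes an approximate form of the equation $u'=\lambda u$, whose only solution with $u(0)=0$ is zero. The next lemma makes this quantitative; compare \cite{PSW}. Let $D$ be the closed disc with center $1-\eps$ and radius $\eps$.

\begin{lem}\label{lem:three-lines}
Let $u$ be a polynomial with $u(0)=0$ and $|u|\leq1$ on the closed unit disc. If $\lambda\geq0$ and $|u'-\lambda u|\leq\xi$ on $D$, then $|u(1)|\leq 2e^{2\lambda}\xi^{\eps}$.
\end{lem}

\begin{proof}
The function $g(x)=e^{-\lambda x}u(x)-e^{-\lambda}u(1)$ is bounded by $2e^\lambda$ on the closed unit disc. Since $g(1)=0$ and $|g'|\leq\xi$ on $D$, it is bounded by $\xi$ on $D$. The map $\zeta\mapsto(\zeta-1)/(\zeta+1)$ sends the strip $0\leq\operatorname{Re}\zeta\leq1/\eps$ into the closed unit disc, the line $\operatorname{Re}\zeta=1/\eps$ into $D$, and $1$ to $0$. By Hadamard's three-lines theorem,
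\[
e^{-\lambda}|u(1)|=|g(0)|\leq(2e^\lambda)^{1-\eps}\xi^\eps. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:structure}]
Let $\cF$ consist of all sets of size $n=\lceil cq\log q\rceil$, together with all blocking sets of size less than $n$ that have no core. The sets of size $n$ have weight $\binom Nn q^{-n}\leq(3q/n)^n\leq q^{-2q}$. Let $B$ be one of the other members, so that $|B|\leq cq\log q$. We will give an economical description of $B$.

Put $\eta=q^{-\eps}$ and $b=\lceil\eta q\rceil$. Let $\Lambda$ be the set of elements of $q^{-2}\mathbb{Z}[\sqrt{-1}]$ in the closed unit disc. Then $|\Lambda|\leq 9q^4$, and every point of the disc is within $2q^{-2}$ of $\Lambda$.

\smallskip
\emph{Step 1: Removing atypical points.} We construct disjoint sets $H_1,H_2,\ldots\subseteq B$ of size $b$. Given $H_1,\dots,H_{i-1}$, let $\cV_i$ be the set of lines skew to their union. Suppose that there is $z_i\in\Lambda$ such that, with $x_i=1-\eps+\eps z_i$, at least $b$ of the remaining points $P$ of $B$ satisfy
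\begin{equation}\label{eq:atypical}
\big|u^{\cV_i}_{B,P}(x_i)-u^{\cV_i}_B(x_i)\big|\geq\eta.
\end{equation}
Then let $H_i$ consist of $b$ such points. If there is no such $z_i$, stop. Let $H=H_1\cup\dots\cup H_r$ be the final union, and let $\cV$ be the set of lines skew to $H$.

\smallskip
\emph{Step 2: The set $H$ has few skew lines.} Write $u=u_B^{\cV}$. Then $u(1)=\delta(H)/N$, and $u(0)=0$ because $B$ is blocking. Fix $x\in D$. By the stopping rule and the bound on derivatives, all but at most $\eta q$ points $P\in B\setminus H$ satisfy
$$
|u^{\cV}_{B,P}(x)-u(x)|\leq\eta+4(q+1)q^{-2}\leq2\eta.
$$
Also, $u^{\cV}_{B,P}=0$ for $P\in H$. With $\lambda=(q+1)|B\setminus H|/N\leq c\log q$, Lemma~\ref{lem:identities}(a) therefore gives
$$
|u'(x)-\lambda u(x)|\leq\frac{2\eta|B|+2\eta q}{q}\leq\eta\log q.
$$
By Lemma~\ref{lem:three-lines}, $\delta(H)\leq 2Nq^{2c-\eps^2}\log q\leq q^{2-c}$. Since $B$ has no core, Lemma~\ref{lem:cleaning} forces $|H|>(1+\gamma)q$.

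\smallskip
\emph{Step 3: A sample of $B$ nearly locates $H$.} Form $T\subseteq B$ by keeping each point independently with probability $\eps$. The lines through a point $P$ are disjoint away from $P$. Thus $u^{\cV_i}_{T,P}(z_i)$ is an average of $q+1$ independent random variables of modulus at most $1$, and its mean is $u^{\cV_i}_{B,P}(x_i)$. By Hoeffding's inequality, with probability at least $1-4N^2e^{-\eta^2q/256}$ we have
$$
\big|u^{\cV_i}_{T,P}(z_i)-u^{\cV_i}_{B,P}(x_i)\big|\leq\eta/8\qquad\text{for all $i\leq r$ and all points $P$}.
$$
By Markov's inequality, $|T\cap H|\leq2\eps|H|$ with probability at least $1/2$. Fix a set $T$ with both properties. Lemma~\ref{lem:identities}(b) gives $|u^{\cV_i}_T(z_i)-u^{\cV_i}_B(x_i)|\leq\eta/8+4|B|/N\leq\eta/4$, so \eqref{eq:atypical} implies
$$
H_i\subseteq\Big\{P:\big|u^{\cV_i}_{T,P}(z_i)-u^{\cV_i}_T(z_i)\big|\geq\eta/2\Big\}.
$$
The set on the right depends only on $T$, $z_i$, and $H_1,\dots,H_{i-1}$. By Lemma~\ref{lem:identities}(c), it has at most $|T|+4q/\eta^2\leq5q/\eta^2$ points.

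\smallskip
\emph{Step 4: Counting.} Given $T$ and $H_1,\dots,H_{i-1}$, the number of possibilities for $H_i$ is at most
$$
|\Lambda|\binom{\lfloor 5q/\eta^2\rfloor}{b}\leq9q^4(5e\eta^{-3})^b\leq q^{4\eps b}.
$$
So for each $T$ and each $h$, there are at most $q^{4\eps h}$ possibilities for a set $H$ of size $h$. The set $B$ is determined by $T$, $H$, and $R=B\setminus(T\cup H)$, and $|B|\geq|T|+|R|+(1-2\eps)|H|$. The family of all subsets of the plane has weight $(1+1/q)^N\leq e^{q+2}$. Summing over $T$, $R$, and $H$, we find that the sets $B$ have total weight at most
$$
e^{2q+4}\sum_{h>(1+\gamma)q}q^{-(1-6\eps)h}\leq 2e^{2q+4}q^{-(1+3\gamma/4)q}.
$$
Together with the bound for the sets of size $n$, this completes the proof.
\end{proof}

\subsection{Counting cores}
Projection from a light point is nearly injective on a core, while projection from a heavy point has a small image. A small sample of the core is enough to tell these two cases apart.

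\begin{lem}\label{lem:count}
Let $\tau\in\{0,\sigma\}$, let $n\leq(1+2\gamma)q$, and suppose that $k=n-q+1+3\tau$ is at least $\sqrt q$. Put $\theta=1000k/q+q^{-1/5}$. Then $\theta\leq1/20$, and there are at most $q^{5\theta k+9\tau}$ cores $H$ with $|H|=n$ and $\delta(H)\leq q\tau$.
\end{lem}

\begin{proof}
We have $k\leq3\gamma q$, so $\theta\leq1/20$. Also $n\geq q-3\sigma$ and $\theta^2k\geq q^{1/10}$. Fix such a core $H$, and form $T\subseteq H$ by keeping each point independently with probability $\rho=\theta k/q$. For a set $X$ and a point $P$, define
$$
\exc_P(X)=\sum_{L\ni P}\max\big\{|(X\setminus\{P\})\cap L|-1,\,0\big\}.
$$

Suppose that $P$ is light. Then $P\notin H$, and \eqref{eq:gap} gives $\exc_P(H)=n-(q+1)+s_H(P)\leq k$. Hence there is a set $E\subseteq H$ of at most $k$ points whose removal leaves at most one point on each line through $P$. So $\exc_P(T)\leq|T\cap E|$, a binomial variable with mean at most $\rho k\leq\theta^2k/1000$.

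Suppose that $P$ is heavy. By \eqref{eq:gap}, the set $H\setminus\{P\}$ is covered by at most $k$ lines through $P$. Put $r=\lfloor q/(4k)\rfloor$, so that $r\geq\max\{2,q/(8k)\}$ and $\rho r\leq1/4$. We can find at least $(n-1-kr)/r\geq q/(2r)$ disjoint $r$-element subsets of $H\setminus\{P\}$, each contained in a line through $P$. Each has at least two points in $T$ with probability at least $\binom r2\rho^2(1-\rho)^{r-2}\geq\rho^2r^2/12$. The number of subsets for which this happens is a lower bound for $\exc_P(T)$, and it is a binomial variable with mean at least $q\rho^2r/24\geq\theta^2k/192$.

By the Chernoff bounds and a union bound over the $N$ points, we can choose $T$ so that $|T|\leq2\theta k$ and the heavy points are exactly those with $\exc_P(T)\geq\theta^2k/400$. Thus there are at most $(N+1)^{2\theta k}\leq q^{5\theta k}$ possibilities for the set of heavy points.

That set contains $H$ and at most $4\tau$ further points. Indeed, $j=\lfloor4\tau\rfloor+1$ heavy points outside $H$ would lie on at least $jq/2-\binom j2\geq jq/4>q\tau$ skew lines. So each set of heavy points arises from at most $(N+1)^{4\tau}\leq q^{9\tau}$ of the cores being counted.
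\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cores}]
(a) A core of size $n$ meets at least $N-q\sigma$ lines, so $n\geq q-\sigma$. Hence Lemma~\ref{lem:count} applies with $\tau=\sigma$, and the cores of size $n$ have weight at most
$$
q^{-n+k/4+9\sigma}\leq\tfrac12\,q^{-q-3(n-q)/4+10\sigma}.
$$
Summing over $n\geq q+t$ proves the first assertion, and taking $t=-\sigma$ gives the second.

(b) Take $\tau=0$. By Theorem~\ref{thm:known}(a), $k=n-q+1>\kappa(q)>\sqrt q$. The cores in question of size $n$ have weight at most $q^{1-q-(1-5\theta)k}\leq q^{1-q-3k/4}$, and the first bound follows by summation. For the second, note that $\theta=o(1)$ uniformly for $k\leq2q/\log q$, while the larger values of $k$ contribute at most $2q^{1-q}e^{-3q/2}$.
\end{proof}

\section{Proportion of blocking curves in every degree}\label{sect:proportion}

Even one skew line makes a core unlikely to be the core of a blocking curve. The proof uses only limited independence, so it applies below degree $2q-1$.

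\begin{lem}\label{lem:completion}
Let $d\geq2q/3$, and let $H$ be a core with $\delta(H)>0$ that imposes independent conditions on $S_d$. Then
$$
\Pr(B_F\text{ is blocking and $H$ is a core of }B_F)\leq q^{-|H|}e^{-q/200}.
$$
\end{lem}

\begin{proof}
Condition on the event $H\subseteq B_F$, which has probability $q^{-|H|}$. Let $t=\lfloor q/30\rfloor$. If a line contains a light point $P$, then by \eqref{eq:gap} at least $q-3\sigma$ other lines through $P$ meet $H$, so the line has at most $|H|-q+3\sigma\leq q/10$ points of $H$. Moreover, no $d+2$ points of $H$ are collinear, by independence. Lemma~\ref{lem:classical} therefore applies to the union of $H$ with any set of at most $3t$ light points. So the events $P\in B_F$, for $P$ light, are $3t$-wise independent and have probability $1/q$.

Let $W_1,\dots,W_t$ be disjoint sets of at most $q+1$ light points each, and put $n_i=|W_i\cap B_F|$ and $y_i=|W_i|/q$. With $\phi$ as in \eqref{eq:phi},
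$$
\mathbb{E}\,\phi(n_i)=y_i-\frac{y_i^2}{2}+\frac{y_i^3}{6}+O(1/q)\leq\frac23+O(1/q)\leq0.7.
$$
The product $\prod_i\phi(n_i)$ has degree at most $3t$ in the indicators of the events $P\in B_F$. Hence
\begin{equation}\label{eq:hit}
\Pr(B_F\text{ meets every }W_i)\leq\mathbb{E}\prod_{i=1}^t\phi(n_i)=\prod_{i=1}^t\mathbb{E}\,\phi(n_i)\leq0.7^t.
\end{equation}

Now choose lines $L_1,\dots,L_t$ skew to $H$ uniformly at random, independently of each other and of $F$. Let $W_i$ be the set of light points of $L_i$ that lie on none of $L_{i+1},\dots,L_t$. These sets are disjoint.

Fix $F$ such that $B_F$ is blocking with core $H$. On each line $L$ skew to $H$, fix a point $P_L\in B_F$, which is necessarily light. By \eqref{eq:gap}, given $L_1,\dots,L_{j-1}$, the line $L_j$ contains one of $P_{L_1},\dots,P_{L_{j-1}}$ with probability at most $3t/q\leq0.1$. So with probability at least $0.9^t$ we have $P_{L_i}\in W_i$ for every $i$. Averaging over $F$ and comparing with \eqref{eq:hit}, we see that such $F$ have conditional probability at most $(7/9)^t\leq e^{-q/200}$.
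\end{proof}

\begin{prop}\label{prop:irreducible}
For every $d\geq2$, the probability that $F$ is irreducible and $C_F$ is nontrivially blocking is at most $q^{-m-\sqrt m/2}$.
\end{prop}

\begin{proof}
Denote this probability by $\pi$. By Theorem~\ref{thm:known}(c), we may assume that $d>q^{1/6}$.

First, suppose that $d\leq q^{2/3}$. For any set $X$, summing $\phi(|X\cap L|)$ over all lines $L$ shows that the number of collinear triples in $X$ is at least
$$
N-\delta(X)-(q+1)|X|+\binom{|X|}{2}\geq\binom q2-\delta(X).
$$
Let $t=\lfloor d\log^2q\rfloor=o(q)$. Deleting at most $3t$ points from a blocking set leaves at most $3t(q+1)$ skew lines, and hence at least $q^2/3$ collinear triples. So every blocking set contains at least $(q^2/3)^t$ sequences of $t$ disjoint collinear triples. The whole plane has $N\binom{q+1}{3}\leq q^5/5$ collinear triples. By \eqref{eq:rank} and Markov's inequality,
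$$
\pi\leq\frac{(q^5/5)^t\,q^{-3t+18t^2/d^2}}{(q^2/3)^t}\leq(3/5)^t\,q^{18\log^4q}\leq q^{-2d}.
$$

Next, suppose that $d>q^{2/3}$. For $n\leq q\log q$, the right-hand side of \eqref{eq:rank} is at most $q^{-n}e^{o(q)}$. By Proposition~\ref{prop:structure},
\begin{equation}\label{eq:no-core}
\Pr(F\text{ is irreducible and $B_F$ is a blocking set with no core})\leq q^{-(1+\gamma/3)q}.
\end{equation}
Likewise, by Proposition~\ref{prop:cores}(a), the probability that $F$ is irreducible and $B_F$ has a core is at most $q^{-q}e^{o(q)}$. Thus $\pi\leq q^{-q}e^{o(q)}$, which suffices when $d<2q/3$.

Finally, suppose that $d\geq2q/3$. A core has at most $2d$ points. By Proposition~\ref{prop:rank}, a core $H$ that lies on an irreducible curve of degree $d$ imposes independent conditions, so $\Pr(H\subseteq B_F)=q^{-|H|}$. A core of a nontrivial blocking set is either a nontrivial blocking set itself or has a skew line. Combining \eqref{eq:no-core}, Proposition~\ref{prop:cores}, and Lemma~\ref{lem:completion}, we obtain
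\[
\pi\leq q^{-(1+\gamma/3)q}+2q^{1-q-3\sqrt q/4}+q^{-q+11\sigma}e^{-q/200}\leq q^{-q-\sqrt q/2}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:trivial}]
If $C_F$ is nontrivially blocking, then $F$ is nonzero and has no linear factor. For $d\geq4$ we have $2d-3\geq m+\sqrt m/2$. Hence Lemma~\ref{lem:easy}(b) and Proposition~\ref{prop:irreducible} give $\beta^{\mathrm{nt}}(q,d)=O(q^{1-m-\sqrt m/2})$ for $d\geq4$. By Theorem~\ref{thm:known}(c), $\beta^{\mathrm{nt}}(q,3)=0$. Both theorems now follow from Lemma~\ref{lem:easy}(a), which says that
\begin{equation}\label{eq:total}
\beta(q,d)=Nq^{-m-1}\big(1+O(q^{2-m})\big)+\beta^{\mathrm{nt}}(q,d).
\end{equation}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nb}]
The formula is \eqref{eq:total} with $m=q$. If $q'>q$, then $(q')^{1-q'}\leq q^{-q}$, so $(1-\nb(q'))/(1-\nb(q))=O(1/q)$.
\end{proof}

\section{Proportion of blocking curves among smooth curves}\label{sect:smooth}

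We need to know that most curves are smooth, uniformly in the degree. The effective form of Poonen's sieve \cite{Poonen} in \cite{BDFL} requires $d$ to be large compared with $p$. We follow Poonen in sorting singular points by degree, but treat the points of high degree with Lemma~\ref{lem:DKSS}, which does not depend on the characteristic.

\begin{prop}\label{prop:bertini}
Suppose that $Y=\emptyset$ and $d\geq2$, or that $Y$ is the set of $\F_q$-points of a line and $d\geq q+1$. Conditional on $Y\subseteq B_F$, the curve $C_F$ is smooth with probability $1-O(1/q)$.
\end{prop}

\begin{proof}
We may assume that $Y$ lies on the line $z=0$. Note that $|Y|\leq d$. The forms vanishing on $Y$ form a subspace $W\subseteq S_d$ of codimension $|Y|$, and all probabilities in this proof refer to $W$.

The condition $F_x=0$ defines a proper subspace of $W$, since $xz^{d-1}\in W$. By Lemma~\ref{lem:easy}(a), the probability that $F$ is divisible by a linear form is at most $Nq^{-d-1}$ if $Y=\emptyset$. Otherwise it is at most $q^{q-d}+Nq^{-q}$, where the first term accounts for $z\mid F$. Other reducible forms occur only for $d\geq4$, with probability $O(q^{4-2d+|Y|})$. All these probabilities are $O(1/q)$. It therefore suffices to consider irreducible $F$ with $F_x\neq0$.

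\smallskip
\emph{Singular points of low degree.} Let $P$ be a closed point of degree $r\leq d^2/144$. This case arises only for $d\geq12$. The curve $C_F$ is singular at $P$ exactly when it contains the first-order neighborhood $P^{(2)}$, which has degree $3r$. We apply Proposition~\ref{prop:rank} to $Y\cup P^{(2)}$. If $P\in Y$, this scheme has degree $|Y|+2\leq2d$, and the probability is at most $q^{-2}$. Otherwise it has degree $n=|Y|+3r$. If $3r\leq d$, then $n\leq2d$, and the probability is at most $q^{-3r}$. If $3r>d$, then $r\geq2$ and $2n^2/d^2\leq72r^2/d^2\leq r/2$, so the probability is at most $q^{-5r/2}$. There are at most $2q^{2r}$ closed points of degree $r$, so the total is at most
$$
(q+1)q^{-2}+2\sum_{r\geq1}q^{-r}+2\sum_{r\geq2}q^{-r/2}=O(1/q).
$$

\smallskip
\emph{Singular points of high degree.} It remains to treat curves with more than $d^2/144$ singular points over $K=\overline{\F}_q$. The resultant $R(F)=\Res(F,F_x,F_y)$ is a polynomial on $W$ of degree at most $3d^2$. To see that $R\neq0$, take a squarefree binary form $G(x,y)$ of degree $d$ over $K$ that vanishes on $Y$, and consider
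$$
F=G+(a_1x+a_2y+a_3z)z^{d-1}\in W\otimes K.
$$
The forms $F,F_x,F_y$ have no common zero on $z=0$. A common zero $[x:y:1]$ determines $(a_1,a_2,a_3)$ as a polynomial function of $(x,y)$, so for general $(a_1,a_2,a_3)\in K^3$ there is none.

We claim that $\Res$ vanishes to order at least $r$ at any triple of forms $(f_0,f_1,f_2)$ that has $r$ distinct common zeros and in which $f_0,f_1$ are coprime. The resultant is invariant under $\mathrm{SL}_3(K)$, so we may assume that $f_0$ and $f_1$ have no common zero on $z=0$. Over the open set of triples $(g_0,g_1,g_2)$ with this last property, the algebras $K[x,y]/(g_0(x,y,1),g_1(x,y,1))$ form a vector bundle of rank $\deg g_0\deg g_1$. Poisson's formula (see \cite{Jouanolou} or \cite[Chapter 3, Theorem 3.4]{CLO}) states that
$$
\Res(g_0,g_1,g_2)=\Res\big(g_0(x,y,0),g_1(x,y,0)\big)^{\deg g_2}\det M,
$$
where $M$ is multiplication by $g_2(x,y,1)$ on this bundle. At $(f_0,f_1,f_2)$ the cokernel of $M$ has dimension at least $r$, so $\det M$ vanishes there to order at least $r$. This proves the claim.

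If $F$ is irreducible and $F_x\neq0$, then $F$ and $F_x$ are coprime. Hence $R$ vanishes to order greater than $d^2/144$ at each of the forms under consideration. By Lemma~\ref{lem:DKSS}, they have probability at most $432/q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Smooth plane curves are irreducible, and they have probability $1-O(1/q)$ by Proposition~\ref{prop:bertini}. By Proposition~\ref{prop:irreducible}, the nontrivially blocking ones contribute $O(q^{-m-\sqrt m/2})$ to $\beta^{\mathrm{ns}}(q,d)$. If $2\leq d\leq q$, then B\'ezout's theorem shows that no smooth curve is trivially blocking. If $d\geq q+1$, then Lemma~\ref{lem:easy}(a), Proposition~\ref{prop:bertini}, and inclusion--exclusion show that $C_F$ is smooth and trivially blocking with probability
\[
Nq^{-q-1}\big(1-O(1/q)\big)+O(N^2q^{-2q-1})=q^{1-q}\big(1+O(1/q)\big). \qedhere
\]
\end{proof}

\section{Proportion of nontrivially blocking curves}\label{sect:nontrivial}

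In this section $d\geq2q-1$, so $B_F$ contains each point independently with probability $1/q$ \cite[Proposition 3.1]{AGY}. The two terms in Theorem~\ref{thm:nontrivial} have different sources. A curve may pass through a smallest nontrivial blocking set, or it may pass through all but one point of a line and meet the remaining $q$ lines by chance.

\begin{proof}[Proof of Theorem~\ref{thm:nontrivial}]
Write $\alpha=1-e^{-1}$ and $\kappa=\kappa(q)$. Since $\kappa>\sqrt q$, factors of size $q^{O(1)}$ do not affect the statement. By Theorem~\ref{thm:main}, it suffices to show that $\beta^{\mathrm{nt}}(q,d)=q^{-q}(q^{-\kappa}+\alpha^q)^{1+o(1)}$.

We first prove the upper bound. By Proposition~\ref{prop:structure}, blocking sets with no core contribute at most $q^{-(1+\gamma/2)q}$. By Proposition~\ref{prop:cores}, nontrivial blocking sets with a blocking core contribute at most $q^{1-q}(q^{-(1-o(1))\kappa}+e^{-q})$, and those with a core of size at least $q+2q/\log q$ contribute at most $q^{-q}e^{-q}$. These terms are acceptable because $e^{-1}<\alpha$.

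Now let $H$ be a core with $\delta(H)>0$ and $|H|<q+2q/\log q$. If $H$ is a core of the blocking set $B_F$, then $H\subseteq B_F$, and every line skew to $H$ contains a light point of $B_F$. These two events are independent. Let $\Delta$ be the largest number of skew lines through a light point. We may assume that $\Delta\geq1$, as otherwise the second event is empty. By \eqref{eq:gap} we have $\Delta\leq3\sigma$, so Lemma~\ref{lem:SW} gives $\delta(H)/\Delta\geq2q-|H|-3\sigma\geq(1-o(1))q$. By Lemma~\ref{lem:Finner}, the second event has probability at most
$$
\big(1-(1-1/q)^{q+1}\big)^{\delta(H)/\Delta}\leq\alpha^{(1-o(1))q}.
$$
Summing over $H$ with Proposition~\ref{prop:cores}(a) gives at most $q^{-q}\alpha^{(1-o(1))q}$, which completes the upper bound.

For the lower bound, fix a line $L$ and a point $P\in L$. Consider the event that $B_F\cap L=L\setminus\{P\}$ and that $B_F$ meets every other line through $P$. Its probability is
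$$
(1-1/q)\,q^{-q}\big(1-(1-1/q)^q\big)^q\geq\tfrac12\,q^{-q}\alpha^q.
$$
On this event $B_F$ is blocking. The probability that the event holds and $B_F$ contains a line is at most $Nq^{-2q}$. Hence $\beta^{\mathrm{nt}}(q,d)\geq\frac14q^{-q}\alpha^q$.

The same configuration, with $q$ non-collinear points off $L$, shows that $\kappa\leq q$. Let $B$ be a nontrivial blocking set of size $q+\kappa\leq2q$. At most two lines have $q-1$ or more points in $B$. So, given $B\subseteq B_F$, the probability that $B_F$ contains a line is at most $2/q+Nq^{-3}\leq1/2$. Hence $\beta^{\mathrm{nt}}(q,d)\geq\frac12q^{-q-\kappa}$, and the formula follows. The statements for squares and primes follow from Theorem~\ref{thm:known}(a) and (b).
\end{proof}

\end{document}
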